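\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tAlt}{\widetilde{\Alt}}
\newcommand{\Rate}{\texttt{Rate}}
\newcommand{\ty}[1]{\mathsf{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\mypart}[1]{\bigskip\begin{center}\textbf{\large #1}\end{center}}

\title{Finitely presented diagonal products and arbitrarily slow stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

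\begin{document}

\begin{abstract}
We construct finitely presented amenable groups that are stable, both in the Hilbert--Schmidt norm and in permutations, at a rate worse than any prescribed computable function. This answers a question of Bradford in a strong form. The groups are diagonal products of double covers of alternating groups. Their stability follows from a dichotomy for traces, which also applies to invariant random subgroups.
\end{abstract}

\maketitle

\section{Introduction}

A system of equations is stable, in the sense of Ulam, if its approximate solutions lie near exact ones. For a finite system of group relations, stability means that one fixed test certifies proximity to a representation in all dimensions at once. We ask how precisely this test has to be performed.

Equip the unitary groups $U(d)$ with the normalized Hilbert--Schmidt distance, and the symmetric groups $\Sym(d)$ with the normalized Hamming distance. Let $\Gamma=\langle\Sigma\mid R\rangle$ be a finite presentation.

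\begin{definition}
A map $\Sigma\to U(d)$ is a \emph{$\delta$-almost solution} if it sends every word in $R$ within distance $\delta$ of the identity. Let $\Rate^{\mathrm{HS}}_\Gamma(n)$ be the infimum of the numbers $1/\delta$ such that every $\delta$-almost solution, in every dimension $d$, is $1/n$-close on $\Sigma$ to a homomorphism $\Gamma\to U(d)$. The group $\Gamma$ is \emph{Hilbert--Schmidt stable} if this is finite for all $n$. Replacing $U(d)$ by $\Sym(d)$ defines $\Rate^{\mathrm P}_\Gamma$ and \emph{permutation stability}.
\end{definition}

These functions are inverse forms of the stability rate of Becker and Mosheiff \cite{BM}. Dogon, Levit and Vigdorovich \cite{DLV} found Hilbert--Schmidt stable groups for which the length of the relations to be tested grows arbitrarily fast. Bradford \cite{Bra} proved an analogue for permutations. Both results concern infinitely presented groups. Bradford asked for a finitely presented stable group that is not polynomially stable. Our main result shows that finite presentation imposes no computable bound at all.

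\begin{theorem}\label{thm:main}
For every computable function $f:\N\to\N$ there is a finitely presented, residually finite, amenable group $\Gamma$ which is both Hilbert--Schmidt stable and permutation stable, and such that in any finite presentation
\[
\Rate^{\mathrm{HS}}_\Gamma(n)\ge f(n)\quad\text{and}\quad \Rate^{\mathrm P}_\Gamma(n)\ge f(n)\qquad\text{for all large }n.
\]
\end{theorem}

Some restriction on $f$ is unavoidable, since there are only countably many finite presentations.

\subsection*{Diagonal products}
The groups of \cite{DLV,Bra} are diagonal products of alternating groups. They are finitely generated subgroups of $\prod_m\Alt(n_m)$ containing the direct sum. Such a group is never finitely presented, because every factor contributes a summand $\Z/2$ to its Schur multiplier. We construct examples in which this is the only obstruction. Write $\tAlt(n)$ for the double cover of $\Alt(n)$.

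\begin{theorem}\label{thm:structure}
The group $\Gamma$ of Theorem \ref{thm:main} is a subdirect product of groups $\tAlt(n_m)$ with $n_m\to\infty$. Its image $A$ in $\prod_m\Alt(n_m)$ fits into an exact sequence
\[
1\longrightarrow\bigoplus_m\Alt(n_m)\longrightarrow A\longrightarrow S\longrightarrow1,
\]
where $S$ is an infinite simple amenable group with finite Schur multiplier.
\end{theorem}

The alternating groups act on finite trees of lattice triangles. Most triangles carry smaller ones along their rows, which makes the limiting dynamical system minimal. Along certain branches the sizes of the triangles follow a counter machine, which makes the rate large. The root triangle cannot be recognized locally, which is why $S$ is a limit of finite groups.

\subsection*{Character theory}
Let $N$ be the kernel of $\Gamma\to S$. It is a union of finite normal subgroups. In place of a classification of characters we prove the following dichotomy, which yields both kinds of stability.

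\begin{theorem}\label{thm:traces}
Let $\pi$ be a unitary representation of $\Gamma$ in a tracial von Neumann algebra $(\mathcal M,\tau)$. There are a projection $P\in\mathcal M$ commuting with $\pi(\Gamma)$ and endomorphisms $\varrho_j$ of $\Gamma$ with finite image such that
\begin{enumerate}
\item $\|(\pi(g)-\pi(\varrho_j(g)))P\|_2\to0$ for every $g\in\Gamma$;
\item $\tau((1-P)\pi(g))=0$ for every $g\notin N$.
\end{enumerate}
\end{theorem}

\subsection*{Related works}
Polynomial upper bounds are known for abelian groups \cite{BM} and for the lamplighter group \cite{DV}. Our lower bound compares the dimensions of exact and approximate representations, as in \cite{DLV}. Finitely presented solvable groups with arbitrarily large computable residual finiteness growth were built from counter machines in \cite{KMS}. The difficulty here is to obtain such behaviour together with stability, which requires approximating \emph{all} characters \cite{HS} and \emph{all} invariant random subgroups \cite{BLT}.

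The groups $A$ and $S$ are alternating full groups in the sense of Nekrashevych \cite{Nek}. Amenability is proved with the recurrence methods of \cite{JNS,JMMS}, and the multiplier is controlled by Li's theorem \cite{Li}. The use of spare indices to propagate relations is modelled on Steinberg groups \cite{KM}. An infinite finitely presented simple amenable group was recently announced in \cite{OAI}. To our knowledge that work also presents a full group up to a central extension and then bounds its multiplier. We claim no priority for this scheme, and use no result of \cite{OAI}. Theorem \ref{thm:traces} is close in spirit to the automatic continuity results of Dudko and Medynets \cite{DM} and to Zheng's work on rigid stabilizers \cite{Zhe}. Endomorphisms with finite image were used to approximate traces in \cite{DLV}.

\subsection*{Standing notations}
We let $\N=\{0,1,\dots\}$ and $[n]=\{1,\dots,n\}$. The construction depends on a computable function $F$, which is chosen in \S\ref{sec:rate}. The letter $C$ denotes constants that may depend on $F$ and may change from line to line. For $n\ge10$ the group $\tAlt(n)$ is the universal central extension of $\Alt(n)$, and it has no non-trivial representation of dimension less than $n-1$.

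\mypart{Part A: Group theory}

\section{Machines, charts and tiles}\label{sec:tiles}

\subsection*{A machine that always halts}
The next lemma combines Hooper's restarting trick \cite{Hoo} with the Minsky--Conway encoding of counters \cite{Con}.

\begin{lemma}\label{lem:machine}
There are a finite set $Q$, a state $q_0\in Q$ and an odd integer $s$, and for each $(q,\rho)\in Q\times\{0,\dots,s-1\}$ a successor $q'\in Q\cup\{\mathrm{halt}\}$ and an integer $p=p(q,\rho)>s$ with $s\mid p\rho$, with the following property. The iteration
\[
(q,m)\mapsto(q',pm/s),\qquad \rho=m\bmod s,
\]
halts from every $(q,m)$ with $m\ge1$, and takes at least $F(n)$ steps from $(q_0,3^n)$.
\end{lemma}

\begin{proof}
Take a counter machine $M_0$ that halts on each input $n$, after at least $F(n)$ steps. Add counters $x,x',y,y'$ and work in rounds. A round empties $x'$ into $x$ and $y'$ into $y$, adds $1$ to $y$, and clears the counters of $M_0$. It then loads the input while emptying $x$ into $x'$. Finally it simulates $M_0$, moving one unit from $y$ to $y'$ before each step. The machine halts if $M_0$ does, and starts a new round when $y$ is exhausted. From any configuration the current round ends. All later rounds simulate $M_0$ correctly, on a fixed input and for longer and longer times. So the machine always halts.

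Encode the counters as the exponents of distinct odd primes in $m$, using $3$ for $x$, and let $s$ be the product of these primes. Zero tests depend only on $m\bmod s$. An instruction multiplies $m$ by $1$, by one of the primes, or by the inverse of one that divides $m$. At each step multiply also by a fixed prime larger than $s$. Let $q_0$ be the start of a round.
\end{proof}

\subsection*{Charts}
We use the following finite list of \emph{types}, where $p=p(q,\rho)$.
\[
\begin{array}{c|c|c|c}
\text{type}&u&v&\text{size of }(a_1,a_2,a_3)\\\hline
\ty o,\ \ty b&(-1,1,0)&(0,1,-1)&a_1+a_2+a_3\\
\ty r&(-2,2,0)&(0,2,-2)&\sum_i\lfloor a_i/2\rfloor\\
\ty D_q&(-1,1,0)&(0,s,-1)&a_1+a_2+sa_3\\
\ty M_{q,\rho}&(-1,1,0)&(0,1,-p)&pa_1+pa_2+a_3\\
\ty N_{q,\rho}&(-1,p,0)&(0,1,-1)&pa_1+a_2+a_3
\end{array}
\]
Write $u=(-\alpha_1,\alpha_2,0)$ and $\Lambda=\Z u+\Z v$. A \emph{chart} of a given type is a non-empty intersection of $\N^3$ with a coset of $\Lambda$, with edges $a\to a+u$ and $a\to a+v$. Size is constant on a chart. We require that charts of types $\ty D,\ty M,\ty N$ have positive size, and that in an $\ty r$-chart at most one coordinate is even. In the basis $u,v$ every chart is a Young diagram. Its maximal $u$-paths are its \emph{rows}, ordered by the value of $a_3$. The length of a row is its number of edges.

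The \emph{exit} of a chart not of type $\ty r$ is the side $\{a_1=0\}$. The exit of an $\ty r$-chart is the side $\{a_i=0\}$, where $a_i$ is the even coordinate. We call $a_i$ the \emph{exit coordinate} and $i$ the \emph{kind} of the exit. An $\ty r$-chart with three odd coordinates has no exit and is called a \emph{root}. For exits of kinds $1,2,3$ put, respectively,
\[
(\omega,\theta)=(u,-v),\quad(-u,u-v),\quad(v,u).
\]
This is a basis of $\Lambda$. Repeatedly adding $\omega$ leads from any vertex to the exit, and $\theta$ is the step along the exit.

\subsection*{Tiles}
Fix an even integer $\kappa$ larger than all the numbers $2p$. A chart of size $m$ has $\kappa$ copies of each of the following \emph{children} that applies to it.
\begin{enumerate}
\item Every row but the lowest carries an $\ty o$-chart whose size is the length of the row.
\item The second lowest row of an $\ty o$- or $\ty r$-chart carries a $\ty b$-chart of size $m-1$.
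\item The lowest row of a $\ty b$-chart carries three $\ty r$-charts of size $m$, one with each kind of exit.
\item Let $(q,\rho)$ have successor $q'$. If $q'\in Q$, the lowest row of a $\ty D_{q'}$-chart carries an $\ty N_{q,\rho}$-chart of size $m$. If $q'=\mathrm{halt}$, the lowest row of each $\ty o$- or $\ty r$-chart with $m\ge1$ does so instead.
\item The lowest row of an $\ty N_{q,\rho}$-chart carries an $\ty M_{q,\rho}$-chart of size $m$.
\item The lowest row of an $\ty M_{q,\rho}$-chart carries a $\ty D_q$-chart of size $sm/p$, provided that $a_3=p\rho/s$ on this row.
\end{enumerate}
A \emph{port} $e$ records the types of the parent and child, the kind of the child's exit, and the number of the copy. There are finitely many ports. We join the exit of a child bijectively to its row by directed edges labelled $e$, called \emph{rungs}. If a rung ends at $a$, and $i_1=\lfloor a_1/\alpha_1\rfloor$, $i_2=\lfloor a_2/\alpha_2\rfloor$, then the two non-exit coordinates of its origin are, in order,
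\begin{equation}\label{eq:rung}
\begin{array}{ll}
(i_1,i_2)\ \text{ for a child of type }\ty o,\ty b,\ty N,\qquad&(2i_1+1,2i_2+1)\ \text{ for }\ty r,\\
(si_1+\rho,i_2)\ \text{ for }\ty D,&(a_1,a_2)\ \text{ for }\ty M.
\end{array}
\end{equation}
So a $\theta$-step in the child is matched with a $u$-step in the parent. The \emph{faces} are the unit squares of the charts and the circuits formed by two such matched steps and two rungs. The step $u-v$ is read as a path of two edges.

A \emph{tile} is a chart together with all its descendants. Its type, size and exit are those of that chart. Children are no larger than their parents, and at most four consecutive generations have the same size. Since $\kappa\ge2$, a tile $T$ of size $m$ satisfies
\begin{equation}\label{eq:volume}
2^{m/C-C}\le|T|\le2^{C(m+1)^2},\qquad|\text{exit of }T|\le m+1.
\end{equation}
Let $\Omega_m$ be the tile of the root of size $m$. The ancestors $\ty D_q,\ty M_{q,\rho},\ty N_{q,\rho},\ty D_{q'},\dots$ of a $\ty D$-chart follow the iteration of Lemma \ref{lem:machine}. Hence every tile occurs in some $\Omega_m$, and every infinite chain of ancestors contains infinitely many charts of type $\ty o$ or $\ty r$.

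\subsection*{Limits}
Label each vertex by its type, by the port of its outgoing rung if there is one, and by its coordinates truncated at a large constant. The label determines which edges meet the vertex. Let $X$ be the closure of the pointed graphs $(\Omega_m,y)$ in the compact space of pointed labelled graphs. Then
\[
X=X_\infty\sqcup\bigsqcup_m\Omega_m,
\]
where $X_\infty$ consists of the infinite graphs. Each neighbourhood of $X_\infty$ contains all but finitely many $\Omega_m$. Following edges defines partial homeomorphisms $u,v,e$ of $X$, which we call \emph{moves}.

The coordinates extend continuously to $X$, with values in $\N\cup\{\infty\}$. We therefore also allow infinite charts $\{\lambda\in\Lambda:a+\lambda\ge0\}$. These have an exit only if $a_1<\infty$ or, in type $\ty r$, if some coordinate is finite and even. A chart without an exit is a \emph{top}.

An \emph{ascent step} adds $\omega$ until the exit is reached and then crosses the rung. Iterating as long as possible from $x\in X$ gives its \emph{ascent}. The ascent consists of one \emph{position} in each ancestor chart, the first being $x$ itself. The types and coordinates of these positions, together with the ports used, form the \emph{address} of $x$. Suppose two vertices have positions in a common chart which differ by $\lambda=\lambda_uu+\lambda_vv$. We call $\lambda$ their \emph{displacement} in that chart. Their displacement in the parent is
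\begin{equation}\label{eq:disp}
-\lambda_vu\ \text{ for an exit of kind $1$ or $2$},\qquad\lambda_uu\ \text{ for an exit of kind $3$}.
\end{equation}
Call $x$ \emph{singular} if its graph contains an infinite chart.

\begin{lemma}\label{lem:limits}
\begin{enumerate}
\item Every graph in $X$ is a tree of charts attached by the rules above. Filling in its faces gives a contractible complex.
\item A point is determined by its address. Every sequence of positions and ports that obeys the rules, and is infinite or ends in a top, is an address.
\item The ascent of a singular point is finite, of bounded length once it reaches an infinite chart.
\end{enumerate}
\end{lemma}

\begin{proof}
A walk in $\Omega_m$ that leaves a chart must return through the same family of rungs. If it returns $j$ steps away, it has length at least $j$. This follows by induction on excursions, since each of $u,v,\theta$ has coefficients in $\{0,\pm1\}$ in both bases $(u,v)$ and $(\omega,\theta)$. Thus charts are uniformly undistorted, and the tree of charts passes to limits. Charts, rows and exits are contractible, which gives (1).

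By \eqref{eq:rung}, the index of the first infinite coordinate does not increase under an ascent step, and it decreases at an exit of kind $1$. The parent of an $\ty r$-chart has type $\ty b$, so one of any two consecutive exits has kind $1$. This proves (3), and shows that an infinite sequence as in (2) has finite coordinates throughout.

The graph is rebuilt from an address by attaching children. To realize an infinite sequence, truncate it, embed the last tile in some $\Omega_m$, and take a limit. To realize a finite one, first replace the infinite coordinates of the top by large numbers, taken odd in type $\ty r$.
\end{proof}

\section{The groupoid and its full groups}

Let $\G$ be the groupoid of graphs in $X$ with two marked vertices. It is ample and Hausdorff. Let $\G_\infty$ be its restriction to $X_\infty$. A clopen set $W$ \emph{embeds} in $V$ if some compact open bisection has source $W$ and range contained in $V$. Let $B_n\subset X_\infty$ be the clopen set of points whose own chart has size greater than $n$, possibly infinite.

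\begin{lemma}\label{lem:dynamics}
\begin{enumerate}
\item Let $V\subset X_\infty$ be non-empty and open, and let $M\in\N$. For large $n$, there are $M$ embeddings of $B_n$ in $V$ with disjoint ranges.
\item $\G_\infty$ is minimal, has no isolated units, and has a dense set of units with trivial isotropy.
\item $\G_\infty$ has comparison: if $W,V$ are clopen and $\mu(W)<\mu(V)$ for all invariant probability measures $\mu$, then $W$ embeds in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $V$ is defined by a labelled ball. This ball occurs in arbitrarily large $\Omega_m$. By \eqref{eq:disp} its positions in the root form a set of bounded diameter, which is therefore far from one of the three sides. Turn that side into an exit. This does not change the ball. Now continue upwards with a $\ty b$-chart and then with $\ty o$-charts, until the exit misses the ball. We obtain $j_0$ such that every $\ty o$-tile of size $j_0$ meets $V$. Hence every $\ty o$-tile of size $j\ge j_0$ contains at least $2^{j-j_0}$ points of $V$.

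Consider a vertex off the lowest row with $i_1>j$ and $i_2\ge1$, in the notation of \eqref{eq:rung}. Descend to the vertex $(0,i_1,i_2)$ of an $\ty o$-child and move to $(j,i_1-j,i_2)$. Descend to $(0,j,i_1-j)$, and descend again to the vertex $(0,0,j)$ of an $\ty o$-chart of size $j$. This procedure is injective. For large $n$, every point of $B_n$ has a large coordinate, so one of three fixed translations, depending on the type, takes it to a vertex of the above form. Thus $B_n$ splits into a number of pieces independent of $j$, each of which embeds in the set of these vertices $(0,0,j)$. Take $j$ large.

(2) Every infinite graph meets every $B_n$, so (1) gives minimality and the absence of isolated points. Consider an automorphism of a non-singular graph. A chart and its image have a common ancestor. This ancestor is mapped to an ancestor or a descendant of itself with an equally large tile, so it is fixed. Finite charts have no automorphisms, so the automorphism is trivial. Any non-singular infinite orbit is therefore as required.

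(3) By \eqref{eq:volume}, limits of uniform measures on tiles of growing size are invariant. By compactness and (1), there is a non-empty clopen $V_0\subset V$ with $\mu(W)<\mu(V\setminus V_0)$ for all $\mu$. Hence there is $n_0$ such that $|W\cap T|\le|(V\setminus V_0)\cap T|$ for all tiles $T$ of size at least $n_0$. Among the tiles of size at most $n$ take the maximal ones, and call them good if their size is at least $n_0$. Within the good tiles, embed $W$ in $V\setminus V_0$. All remaining points lie within a distance of $B_n$ that depends only on $n_0$. By (1) they embed in $V_0$ when $n$ is large.
\end{proof}

Put $Y=X\times\{0,1\}\times[36]$, and amplify $\G$ to $Y$ by the full equivalence relation on the finite factors. Lemma \ref{lem:dynamics} carries over to the corresponding subset $Y_\infty$. For clopen $W\subset Y$ let $|W|$ be the maximum of $\mu(W\cap Y_\infty)$ over the invariant probability measures on $Y_\infty$. By part (1) of the lemma, the singular points are null for all these measures.

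A \emph{$3$-cycle} is an element of order three of the topological full group that cyclically permutes three disjoint clopen sets, its \emph{legs}, and is the identity elsewhere. Let $A$ and $S$ be the groups generated by the $3$-cycles on $Y$ and on $Y_\infty$ respectively, and put $n_m=72|\Omega_m|$. Finite orbits are dense, so $A\le\prod_m\Alt(n_m)$. An element that is trivial on $Y_\infty$ is supported on finitely many finite orbits. This gives the exact sequence of Theorem \ref{thm:structure}. The group $S$ is simple by Lemma \ref{lem:dynamics}(2) and \cite[Theorem 1.1]{Nek}.

Comparison has the following consequence.
\begin{itemize}
\item[$(*)$] Let $V\subset Y_\infty$ be non-empty and open. Every clopen $W\subset Y_\infty$ with $|W|$ small enough is mapped into $V$ by a $3$-cycle.
\end{itemize}
Indeed, $W$ has two disjoint copies in $V\setminus W$. More generally, this works whenever $V$ is clopen and $\mu(V)>3|W|$ for all $\mu$.

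\section{Amenability}

We use the following consequence of \cite[Corollary 1.4 and Theorem 4.2]{JMMS}.

\begin{theorem}\label{thm:JMMS}
Let a finitely generated group $K$ act on a set $O$ with recurrent Schreier graphs. Let $d:K\times O\to\Z$ be a cocycle such that each $d(g,\cdot)$ is finitely supported. If the subgroup $\{g:d(g,\cdot)=0\}$ is amenable, then so is $K$.
\end{theorem}

In this section we suppress the finite factors of $Y$. The \emph{rank} of a singular point is the number of infinite coordinates of its top. For $g\in S$ and singular $x$, let $d(g,x)=d_uu+d_vv$ be the displacement in the top between the two ends of the arrow of $g$ at $x$. This is a cocycle.

We record how it behaves under a limit $x_n\to x$, with $g$ fixed. If $x$ is non-singular, the ascents of $x$ and $gx$ merge in a finite chart, by \eqref{eq:disp}. The same then holds for $x_n$ and $gx_n$ when $n$ is large. If $x$ is singular, the ascents of $x_n$ and $gx_n$ follow those of $x$ and $gx$ into a chart $\Delta_n'$ that approximates the top of $x$. Their displacement there is $d(g,x)$. Unless $\Delta'_n$ is a top, the exit coordinate of the position in it tends to infinity. Also, by \eqref{eq:disp}:
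\begin{itemize}
\item[$(\dagger)$] A displacement in a proper ancestor $\Delta$ of $\Delta_n'$ is a multiple of $u$. It can be non-zero only if $\Delta_n'$ is a child of $\Delta$, or a child of a child of $\Delta$ whose exit has kind $3$. In both cases $\Delta'_n$ has as many infinite coordinates as $\Delta$ has among $a_1,a_2$.
\end{itemize}

Split $d$ into nine cocycles, ordered as follows. For $j=3,2,1$ in turn, list first $d_v$ on the points of rank $j$, then $d_u$ on those points of rank $j$ whose top is not of type $\ty b$, and then $d_u$ on the other points of rank $j$.

\begin{lemma}\label{lem:support}
If the first $i$ of these cocycles vanish for $g\in S$, where $0\le i<9$, then the next one is finitely supported for $g$.
\end{lemma}

\begin{proof}
Otherwise take distinct points $x_n\to x$ in its support, of rank $j$. Then $x$ is singular and $d(g,x)\ne0$, so $x$ has rank at most $j$. If $\Delta_n'$ is the top of $x_n$ infinitely often, these $x_n$ differ only in their top coordinates. Then $x$ has rank greater than $j$, a contradiction.

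So $(\dagger)$ applies to the top of $x_n$. It shows that the cocycle in question is a part of $d_u$. As the exit coordinate in $\Delta'_n$ tends to infinity, it also shows that $x$ has rank at least $j$. Hence $d_v(g,x)=0$, and by \eqref{eq:disp} the exit of $\Delta'_n$ has kind $3$. Thus the top of $x$ has type $\ty r$ and the top of $x_n$ has type $\ty b$. By our ordering $d_u(g,x)=0$ too, a contradiction.
\end{proof}

\begin{lemma}\label{lem:recurrent}
Let $K\le S$ be finitely generated, and suppose that $d$ vanishes for $K$ at all points of rank greater than $j$. Then the $K$-orbits of points of rank $j$ are recurrent.
\end{lemma}

\begin{proof}
A finite coordinate $a_i$ is \emph{late} if $a_{i'}=\infty$ for some $i'<i$. The \emph{parameters} of a point are the late coordinates of its position in the top and the late exit coordinates along its ascent. The latter occur only in $\ty r$-charts.

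A chart that carries a parameter has at least $j$ infinite coordinates. To see this, consider an infinite $\ty r$-chart which is not the top. If its parent is the top, then \eqref{eq:rung} gives the assertion. Otherwise the parent is a $\ty b$-chart in which only $a_2$ is infinite. In all higher ancestors only $a_1$ is then infinite, so $j=1$.

We claim that a generator $g$ of $K$, or its inverse, never changes a sufficiently large parameter. Suppose that $g$ changes a parameter of $x_n$ which belongs to a chart $\Delta_n$ and tends to infinity, and that $x_n\to x$. For large $n$ the position of $x_n$ is far from any exit of $\Delta_n$. So $\Delta_n$ is an ancestor of $gx_n$ too, and the displacement in it is non-zero. Hence $x$ is singular, $d(g,x)\ne0$, and $\Delta_n'$ equals $\Delta_n$ or descends from it. It suffices to show that $x$ has rank greater than $j$.

If $\Delta_n'=\Delta_n$, the parameter supplies an additional infinite coordinate. Otherwise, by $(\dagger)$, the parameter is $a_2$, and $a_1=\infty$ in $\Delta_n$. Then $\Delta_n'$ is infinite and its exit coordinate tends to infinity, so $x$ has rank at least $2$. If $j=2$, the position in $\Delta_n$ is $(\infty,a_2,\infty)$. Then $\Delta'_n$ is an $\ty o$-child with third coordinate $\lfloor a_2/\alpha_2\rfloor\to\infty$, and $x$ has rank $3$. For $j=3$ there are no parameters. This proves the claim. It follows that parameters are bounded on each $K$-orbit.

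Define the \emph{height} of a point from its first position $a$ in an infinite chart. It is $0$ if $a_1=\infty$, and $\lfloor a_1/\alpha_1\rfloor$ if $a_1<a_2=\infty$. If $a_1,a_2<\infty$, it is the number of rows above $a$. By \eqref{eq:rung}, height is preserved by rungs and is constant on finite tiles. It changes by at most one along the other edges.

Among the points with bounded parameters, finitely many have height $n$, and $O(n+1)$ of those lie in infinite charts. Indeed, such a point in an infinite chart is determined by its top coordinates and boundedly many ports and exit coordinates. The finite ones among these coordinates that are not parameters occur in at most two charts. In one of them $a_1<a_2=\infty$, and $n$ determines $a_1$ up to a bounded error. In the other $a_1,a_2<\infty$, and the position lies on a given row of length $O(n+1)$.

Generators of $K$ move points a bounded distance. Hence $O(n+1)$ edges of the Schreier graph join heights at most $n$ to heights greater than $n$. These cutsets are disjoint for $n$ in a suitable arithmetic progression. The Nash-Williams criterion gives recurrence.
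\end{proof}

\begin{proposition}\label{prop:amenable}
The groups $S$ and $A$ are amenable.
\end{proposition}

\begin{proof}
Let $K\le S$ be finitely generated with $d=0$. For every generator $g$ and every $x$, the ascents of $x$ and $gx$ merge. By compactness there is $M$ such that they merge using only ascent steps with exit coordinate at most $M$.

No point admits infinitely many consecutive steps of this sort. If one did, the sizes of its ancestors would tend to infinity, and a limit of its positions would be a singular point with infinite ascent. By compactness the number of consecutive such steps is bounded. Each step is boundedly-many-to-one, so $K$ acts on the graphs with orbits of bounded size. Therefore $K$ is finite.

So the common kernel of the nine cocycles is locally finite. Apply Theorem \ref{thm:JMMS} nine times, in reverse order, to finitely generated subgroups of the successive kernels. Its hypotheses hold by Lemmas \ref{lem:support} and \ref{lem:recurrent}. Hence $S$ is amenable. The kernel of $A\to S$ is locally finite, so $A$ is amenable too.
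\end{proof}

\section{A finitely presented central extension}

\begin{proposition}\label{prop:fp}
The universal central extension $\widehat A$ of $A$ is finitely presented.
\end{proposition}

Put $X'=X\times\{0,1\}$, and regard $Y$ as $36$ copies of $X'$, called \emph{tracks}. For $g\in\{\mathrm{id},u,v,e\}$ consider the involution of $X'$ that exchanges $(x,0)$ and $(gx,1)$ for $x\in\dom g$. Let $\Phi$ be the free product of groups of order two on these finitely many involutions. Every arrow over $X'$ is locally given by an element of $\Phi$. Let $\mathcal P$ be the partition of $X'$ by labels and by the second coordinate. Its $\Phi$-translates separate points, by Lemma \ref{lem:limits}.

Let $H$ be the subgroup of the full group of $Y$ generated by one copy of $\Phi$ on each track and by the finite group $\Alt(36)^{\mathcal P}$ of permutations of the tracks over the atoms. Let $E$ have the same generators and a sufficiently large finite set of the relations of $H$. We will show that the kernel of $E\to H$ is central in a subgroup of finite index.

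Write $\gamma^{(i)}$ for $\gamma\in\Phi$ on track $i$, and $\gamma^I=\prod_{i\in I}\gamma^{(i)}$. Let $E_I\le E$ be generated by $\Alt(I)^{\mathcal P}$ and the $\gamma^{(i)}$ with $i\in I$. Finitely many relations ensure that $E_I$ and $E_J$ commute for disjoint $I,J$, and that the constant copy of $\Alt(36)$ permutes the generators in the natural way.

\subsection*{Lamps}
We need a substitute for clopen sets inside $E$. For $I\subset[12]$ with $|I|=5$, let $\tAlt(I)\le\tAlt(12)$ be the preimage of $\Alt(I)$. It is perfect. We identify a $3$-cycle of tracks with its lift of order three.

\begin{definition}
A \emph{lamp} is a homomorphism $\nu:\tAlt(12)\to E$ such that $\nu(\tAlt(I))\le E_I$ whenever $|I|=5$, and such that $\nu'(a)=\nu(a)^{-1}a$ is a homomorphism whose image commutes with that of $\nu$.
\end{definition}

The \emph{complement} $\nu'$ is again a lamp. Conjugating by constant permutations defines $\nu(c)$ for every $3$-cycle $c\in\Alt(36)$. This is consistent, because $\nu(c)$ lies in $E_I$ for every five-element set $I$ containing the support of $c$. For the same reason, $\nu(c)$ commutes with $\gamma^{(i)}$ and with $\mu(c')$, for any lamp $\mu$, whenever $c$ does not move $i$, respectively is disjoint from $c'$. We also have
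\begin{equation}\label{eq:pair}
\nu(c)\nu(c')\nu(c)^{-1}=\nu(cc'c^{-1}).
\end{equation}
Two lamps are \emph{orthogonal} if their images commute. We write $\nu\le\mu$ if $\nu$ is orthogonal to $\mu'$. We call $\mu$ and $\nu$ \emph{compatible} if
\[
\mu(1\,2\,3)\mu(4\,5\,6)\mu(7\,8\,9)\quad\text{commutes with}\quad\nu(1\,4\,7)\nu(2\,5\,8)\nu(3\,6\,9).
\]
Compatibility is reflexive and symmetric. It is preserved by taking complements, and it holds for orthogonal lamps.

\begin{lemma}\label{lem:lamps}
\begin{enumerate}
\item Pairwise compatible lamps generate a Boolean algebra of pairwise compatible lamps, in which disjoint joins are pointwise products. A lamp compatible with the generators is compatible with the whole algebra.
\item Let $\nu\le\mu$, and let $h\in E_J$ with $|J|\le5$. If $h$ commutes with all $\mu(c)$, then it commutes with all $\nu(c)$. In particular, $\le$ is transitive.
\end{enumerate}
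\end{lemma}

\begin{proof}
(1) It suffices to treat a finite family closed under complements. Let $K\le E_{[12]}$ be the perfect group generated by its images. Put
\[
\sigma_i=(i,\,i+12,\,i+24),\quad\sigma=\prod_{i\le12}\sigma_i,\quad\nu(\sigma)=\prod_{i\le12}\nu(\sigma_i),\quad\hat h=h\cdot\sigma h\sigma^{-1}\cdot\sigma^2h\sigma^{-2}.
\]
The map $h\mapsto\hat h$ is a homomorphism on $K$. If $\nu$ is compatible with the family, then $\nu(\sigma)$ commutes with $\hat h$ for the generators $h=\mu(c)$, and hence for all $h\in K$.

Now let $\nu$ belong to the family. Conjugation by $\nu(\sigma)$ fixes $\nu'(b)\in E_{[12]}$. By \eqref{eq:pair} it sends $h\nu(a)h^{-1}=\hat h\nu(a)\hat h^{-1}$ to $\hat h\sigma\nu(a)\sigma^{-1}\hat h^{-1}\in E_{\sigma[12]}$. So $h\nu(a)h^{-1}$ and $\nu'(b)$ commute. Thus the normal closures in $K$ of the images of $\nu$ and $\nu'$ commute, and they split the perfect centreless group $K/Z(K)$ as a direct product.

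Direct decompositions of a perfect group have a common refinement. In each factor of this refinement, every lamp of the family is either trivial or equal to the constant homomorphism. So each non-trivial factor is a copy of $\Alt(12)$, and it lifts uniquely to a homomorphism $\tAlt(12)\to K$. These lifts commute, by the three subgroups lemma. By uniqueness, each lamp of the family is a product of some of them. The image of $\tAlt(I)$ under a lift lies in an iterated commutator of the groups $\nu(\tAlt(I))$, hence in $E_I$. So the lifts are lamps, and they are the atoms of the desired algebra. The last assertion follows from the first paragraph.

(2) Since $\mu'$ commutes with $\nu$, each $\mu(c_1)$ conjugates $\nu(c)$ as $c_1$ does. A product of such conjugations fixes $h$ and moves $c$ off $J$.
\end{proof}

We will often use the following consequence. If $\nu\le\mu$ and $\beta$ is compatible with $\mu$, then $\beta$ is compatible with $\nu$ as soon as $\beta\wedge\mu$ is.

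The group $\Phi$ acts on lamps through conjugation by $\gamma^{[36]}$. Say that $\gamma$ is \emph{trivial on} $\nu$ if $\gamma^{(1)}$ commutes with all $\nu(c)$. In that case it is trivial on every smaller lamp, and fixes every such lamp.

Each atom $P\in\mathcal P$ gives a lamp $[P]$. A true statement of any of the following forms amounts to finitely many relations of $H$:
\begin{itemize}
\item two given translates of atoms are compatible;
\item a given Boolean combination of such translates is empty;
\item a given $\gamma$ is the unit arrow on such a combination, and so is trivial on it.
\end{itemize}
We call these \emph{local facts}. We impose on $E$ all those that involve words of length at most a large constant.

\subsection*{Recovering the space}
Identify $X$ with $X\times\{0\}$. A word $w$ in the moves is the restriction of an element $\gamma\in\Phi$. For $\nu$ compatible with $[\ran w]$ put $w^*\nu=\gamma^{-1}(\nu\wedge[\ran w])$. Pullback preserves compatibility and the Boolean operations relative to $[\dom w]$. Two short words that define the same arrow induce the same map on all lamps below their common domain.

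\begin{lemma}\label{lem:boolean}
The map $P\mapsto[P]$ extends to a $\Phi$-equivariant Boolean homomorphism $U\mapsto[U]$ from the clopen subsets of $X'$ to lamps. If $\gamma$ is the unit arrow on $U$, then it is trivial on $[U]$.
\end{lemma}

\begin{proof}
\emph{Step 1: coordinates.} Fix a type. Each $\lambda\in\Lambda$ is given by a word with domain $\{a+\lambda\ge0\}$, obtained by applying the positive powers of $u,v$ first. Choose $t>0$ and, for $i\ne j$, vectors $\lambda_{ij}\in\Lambda$ whose $i$-th entry is $-t$, whose $j$-th entry is positive, and whose remaining entry is zero. Let $\Lambda_0=\{\pm u,\pm v,\pm\lambda_{ij}\}$, and let $R_1$ exceed twice all their entries.

We construct decreasing lamps $L_i(n)$, standing for $\{a_i\ge n\}$, which are compatible with all $L_j(n')$ for $n'\le R_1$ and satisfy
\begin{equation}\label{eq:covariance}
\lambda^*L_i(n+\lambda_i)=L_i(n)\wedge[\dom\lambda]\qquad(\lambda\in\Lambda_0,\ \lambda_i\le0).
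\end{equation}
Here $\lambda_i$ is the $i$-th entry of $\lambda$. For $n\le10R_1$ these are local facts. For larger $n$, taking $i=1$ for notation, put $L_1(n)=\lambda_{12}^*L_1(n-t)$. By induction,
\[
L_1(n)=(\lambda_{12}+\lambda_{13})^*L_1(n-2t)=\lambda_{13}^*L_1(n-t).
\]
Pulling back the earlier inequalities gives $L_1(n)\le L_1(n-1)$. As $\lambda_{12}$ preserves $a_3$, the lamp $L_1(n)$ is compatible with $L_3(n')$ for $n'\le R_1$. As $\lambda_{13}$ preserves $a_2$, the same holds for $L_2(n')$. To get \eqref{eq:covariance}, pull back its instance for $n-t$ by $\lambda_{12}$, and interchange $\lambda$ and $\lambda_{12}$ below $[\dom\lambda]\wedge L_1(R_1)$.

Once \eqref{eq:covariance} is known for all $n$, the same induction shows that all the $L_i(n)$ are pairwise compatible. Over all types they generate a Boolean algebra $\B_0$, which is invariant under $u^{\pm1}$ and $v^{\pm1}$.

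\emph{Step 2: rungs.} Let $e$ be a port, and let $a_i,a_j$ be the non-exit coordinates of its child. Then $\lambda_{ij}$ is a multiple of $\theta$. It is a local fact that $\lambda_{ij}$ preserves $[\dom e]$ where defined, and that $e$ intertwines it with a power of $u$. Use induction on $n$ and \eqref{eq:covariance} in both charts. This shows that $L_i(n)$ is compatible with $[\dom e]$, and that $L_i(n)\wedge[\dom e]$ is the pullback under $e$ of the coordinate lamp of the parent prescribed by \eqref{eq:rung}. Hence $\B_0\wedge[\dom e]\subset e^*\B_0$. Consequently $e^*$, like $\omega^*$, preserves the property of being compatible with $\B_0$.

\emph{Step 3: ancestors.} Let $\B_{n+1}$ be generated by $\B_0$ and the lamps $(e\omega^j)^*\nu$, for all ports $e$, all $j\ge0$ and all $\nu\in\B_n$. These lamps are compatible with $\B_0$ by Step 2. For a fixed pair $(e,j)$ they are compatible with one another by induction. For distinct pairs they are orthogonal. The only point to check here is that type $\ty r$ admits no two finite even coordinates. By Step 1 such coordinates could both be moved to zero, which a local fact excludes.

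So $\B=\bigcup_n\B_n$ is a Boolean algebra, and it contains the labels. It is invariant under $e^{\pm1}$ by Step 2. On the new generators, $\omega^{\pm1}$ only changes $j$. Moreover, $j+1$ short relations turn $\theta^{\pm1}$ into $u^{\pm1}$ in the parent. By induction on $n$, the algebra $\B$ is invariant under all moves.

\emph{Step 4: conclusion.} The moves act on the Stone space of $\B$. Each of its points has a type and coordinates, and so has an address. By Steps 1--3 this address obeys the rules of \S\ref{sec:tiles}, and each move changes it exactly as in $X$. Lemma \ref{lem:limits}(2) therefore gives an equivariant map from the Stone space to $X$. It preserves labels, so it is continuous. Dualize it, and extend to $X'$ by the involution that exchanges the two copies of $X$.

Suppose $\gamma$ is the unit arrow at a point. By simple connectivity, $\gamma$ is a product of conjugates of short words, each of which is the unit arrow at the corresponding translate of the point. Hence $\gamma$ is trivial on a neighbourhood of that point. Compactness finishes the proof.
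\end{proof}

\subsection*{Lifting the $3$-cycles}

\begin{proof}[Proof of Proposition \ref{prop:fp}]
Let $L\le E$ be generated by all $[U](c)$. It maps onto the group $C(X',\Alt(36))$ of locally constant permutations of the tracks. The kernel of this map is central in $E$. Indeed, for a fixed non-empty $U$, the elements $[U](c)$ generate a perfect central extension of $\Alt(36)$, by \eqref{eq:pair}. Its centre lies in $E_I$ for every five-element set $I$. These centres generate the kernel.

Consider a $3$-cycle $t$ of $Y$ with legs $\gamma_jU\times\{i_j\}$, for $j=1,2,3$, identified with one another through the elements $\gamma_j\in\Phi$. Every $3$-cycle is a disjoint product of such ones. If the three tracks are distinct, define
\[
\tilde t=g\,[U](i_1\,i_2\,i_3)\,g^{-1},\qquad g=\gamma_1^{(i_1)}\gamma_2^{(i_2)}\gamma_3^{(i_3)}.
\]
By Lemma \ref{lem:boolean} this does not depend on the choice of $U$ and the $\gamma_j$, and it is multiplicative under subdivision of $U$. We subdivide freely below. Say that $h\in E$ \emph{respects} $t$ if $h\tilde th^{-1}$ is the lift of $hth^{-1}$.

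Suppose $h\in L$, and both $t$ and $hth^{-1}$ have distinct tracks. We claim that $h$ respects $t$. First let $h=[V](i\,a\,b)$, where $t$ does not use the tracks $a,b$. If a leg lies on track $i$, parametrize $t$ by that leg. Then $g$ commutes with $h$, and the claim follows from \eqref{eq:pair} and orthogonality. Such elements can move the legs, one at a time, to any three distinct tracks. So in general we may assume that $h$ fixes the legs. Modulo the centre of $E$, it is then a product of elements $[V](i\,a\,b)$ that fix the legs, with $a,b$ two fixed unused tracks. The claim follows.

If the tracks of $t$ are not distinct, choose $h\in L$ that moves the legs to distinct tracks, and put $\tilde t=h^{-1}\widetilde{(hth^{-1})}h$. By the claim this is well defined, and $L$ respects every $t$.

We show that $\gamma^{(i)}$ respects every $t$. Take $h=h_1h_2$ as follows. The element $h_1$ moves the legs on track $i$, using a set $J$ that consists of $i$ and of tracks unused by $t$. The element $h_2$ moves the other legs, using tracks outside $J$. Then $\gamma^J$ commutes with $h_2$, conjugates $h_1$ into $L$, and respects all $3$-cycles with distinct tracks. So it respects $t$. For $j\in J\setminus\{i\}$ the element $\gamma^{(j)}$ commutes with $\tilde t$, since $\tilde t$ can be computed without using track $j$. Hence $\gamma^{(i)}$ respects $t$.

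Thus all of $E$ respects all lifts. The lifts generate a normal subgroup $\widetilde A$ that maps onto $A$ and is centralized by the kernel of $E\to H$. It is perfect, since each lift is conjugate to some $[U](c)$. In $E/\widetilde A$ the copies of $\Phi$ coincide and commute, so this quotient is finite. Therefore $\widetilde A$ is a finitely presented perfect central extension of $A$. Finally, $\widehat A$ is a central extension of $\widetilde A$ by the finitely generated group $H_2(\widetilde A)$.
\end{proof}

\section{The Schur multiplier and the group $\Gamma$}

We use the following result of Li \cite[Theorems A, B, F and \S6]{Li}.

\begin{theorem}\label{thm:Li}
Let $\mathcal H$ be a minimal ample groupoid with comparison, whose unit space is a Cantor set. There is a connective spectrum $\mathbb K$ with homology $H_*(\mathcal H)$ such that the commutator subgroup $D$ of the topological full group has the homology of the universal cover of $\Omega^\infty_0\mathbb K$.
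\end{theorem}

In particular $H_2(D)=\pi_2(\mathbb K)$. By the Atiyah--Hirzebruch spectral sequence, this group is finite if $H_2(\mathcal H;\Z)$, $H_1(\mathcal H;\F_2)$ and $H_0(\mathcal H;\F_2)$ are finite.

\begin{lemma}\label{lem:rows}
Let $h:X\to\F_2$ be locally constant, with sum zero on every row of every $\Omega_m$. Then its partial sums along the rows extend to a locally constant function on $X$.
\end{lemma}

\begin{proof}
Near either end of a row, the partial sum is determined by a bounded neighbourhood. Consider long rows that have a given neighbourhood pattern in the middle. This pattern depends only on the type, the truncated value of $a_3$, and the port of a nearby exit of kind $3$. Let $c$ be the value of $h$ on it. The sum over such a row has the form $h_-+c\ell+h_+$, where $\ell$ is the length and $h_\pm$ depend only on the patterns at the two ends.

The length can be increased by the odd number $s$ without changing either end pattern. Hence $c=0$. The end patterns record residues of $a_1$ or $a_2$ and data about nearby ancestors. They can be chosen independently, except that the two ends of an $\ty r$-row cannot both be exits. In that case each end pattern can still be combined with a non-exit end, and two non-exit ends can be combined because roots are allowed. So $h_-$ is the same for all these rows. It is the value of the partial sum in the middle.
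\end{proof}

\begin{proposition}\label{prop:H2}
The group $H_2(S)$ is finite.
\end{proposition}

\begin{proof}
We first check that $S$ is the commutator subgroup of the full group of $Y_\infty$. Outside a set of arbitrarily small measure, any element of that group agrees with one that preserves the good tiles from the proof of Lemma \ref{lem:dynamics}(3). The latter is a product of transpositions with small supports. So the full group is generated by elements with small supports. Any two of these commute modulo the normal subgroup $S$, because a $3$-cycle moves the support of one off that of the other. Since $S$ is perfect, the assertion follows.

By Lemma \ref{lem:limits}(1), the homology of $\G_\infty$ is computed by the complex of locally constant functions on marked faces, edges and vertices. Amplification does not change it. Every cycle extends to a cycle over $X$: extend it as a chain, and then set it to zero on the finitely many $\Omega_m$ where its boundary is non-zero.

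A $2$-cycle vanishes on each finite contractible complex $\Omega_m$, and hence everywhere. So $H_2(\G_\infty;\Z)=0$.

Let $z$ be a $1$-cycle with coefficients in $\F_2$. The rungs leaving a tile form a cut, so the coefficients of $z$ on them sum to zero. By Lemma \ref{lem:rows}, we can remove all rungs from $z$ by adding the boundary of a locally constant chain. The $v$-edges between two consecutive rows form a cut of their chart, so we can next remove all $v$-edges in the same way. What remains is a cycle supported on rows, which is zero. So $H_1(\G_\infty;\F_2)=0$.

A clopen set depends on finitely many entries of the address. Ascent steps therefore move it, piece by piece, to sets defined by a type and by coordinates alone. So $H_0$ is spanned by sets in which some coordinates are prescribed and the others are bounded from below.

If all three coordinates are prescribed, move the set to the exit and split it according to the port. The $\kappa$ copies of a port give the same set in the parent, so the class is even. Suppose instead that a set $I$ of at most two coordinates is prescribed. Modulo sets with more prescribed coordinates, the class depends only on the type and on the prescribed values modulo the projection of $\Lambda$ to $\Z^I$. This projection has finite index. Hence $H_0(\G_\infty;\F_2)$ is finite, and Theorem \ref{thm:Li} applies.
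\end{proof}

\begin{definition}
The group $\Gamma$ is the image of the natural map $\widehat A\to\prod_m\tAlt(n_m)$.
\end{definition}

\begin{proposition}\label{prop:Gamma}
The group $\Gamma$ is finitely presented, residually finite and amenable, and it has the structure stated in Theorem \ref{thm:structure}.
\end{proposition}

\begin{proof}
Only finite presentation remains to be shown. The kernel of $\widehat A\to\Gamma$ lies in $H_2(A)$. Since $\bigoplus_m\Alt(n_m)$ is perfect, there is an exact sequence
\[
\bigoplus_mH_2(\Alt(n_m))\to H_2(A)\to H_2(S).
\]
The first term maps injectively to $\prod_m\tAlt(n_m)$. So the kernel embeds in $H_2(S)$ and is finite. Now use Proposition \ref{prop:fp}.
\end{proof}

The kernel of $\Gamma\to A$ is central of exponent two. Hence each $3$-cycle $t$ has a unique lift $\hat t\in\Gamma$ of order three. These lifts generate $\Gamma$. Lifts of disjoint $3$-cycles commute, and their product is the lift of the product. The group $N=\ker(\Gamma\to S)$ is generated by central involutions and finite normal subgroups. So it is an increasing union of finite normal subgroups $N_j$ of $\Gamma$.

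\mypart{Part B: Character theory}

\section{A dichotomy for traces}\label{sec:traces}

Fix a representation $\pi$ as in Theorem \ref{thm:traces}. Let $Y_M$ be $Y$ with the finite orbits of index $m\le M$ removed. In this section $V$ and $W$ denote clopen subsets of $Y$ that meet $Y_\infty$. Let $\Gamma_{V,M}$ be generated by the lifts of the $3$-cycles supported in $V\cap Y_M$. Let $d_{V,M}$ be the least dimension of a non-trivial unitary representation of this group. Then
\begin{equation}\label{eq:quasirandom}
d_{V,M}\to\infty\qquad\text{as }M\to\infty.
\end{equation}
Indeed, fix $n\ge10$. By minimality and compactness, every orbit in $Y_M$ meets $V$ in at least $n$ points once $M$ is large. Then $\Gamma_{V,M}$ is generated by images of $\tAlt(n)$.

Let $P_{V,M}\in\mathcal M$ be the projection onto the vectors fixed by $\Gamma_{V,M}$, and put $P_V=\sup_MP_{V,M}$. Then $\pi(g)P_V\pi(g)^*=P_{gV}$. Moreover, $W\cap Y_\infty\subset V$ implies $P_W\ge P_V$.

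\begin{lemma}\label{lem:P}
As $|W|\to0$, the projections $P_W$ converge in $\|\cdot\|_2$ to a projection $P$. It commutes with $\pi(\Gamma)$ and dominates every $P_V$.
\end{lemma}

\begin{proof}
By $(*)$, for each $V$ we have $\tau(P_W)\ge\tau(P_V)$ once $|W|$ is small. So $\tau(P_W)\to\sup_V\tau(P_V)$. Both $P_W$ and $P_{W'}$ dominate $P_{W\cup W'}$, so the net is Cauchy. The limit is invariant because $|gW|=|W|$. It dominates $P_V$ because $V$ contains sets $W$ with $|W|$ arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:traces}]
(1) Fix finitely many $3$-cycles whose lifts generate $\Gamma$, and choose $n_0\le n\le M$. For a point of $Y_M$, \emph{select} the tile of its highest ancestor of type $\ty o$ or $\ty r$ with size in $[n_0,n]$, if there is one. Selected tiles are disjoint, and the selection is locally constant.

Charts of types $\ty o$ and $\ty r$ of the same size $m$ have the same children. So a selected tile of size $m$ is in canonical bijection with $\Omega_m$, and this bijection preserves the labelled graph away from a bounded neighbourhood of the highest chart. Define an endomorphism $\varrho$ of $A$ as follows. The element $\varrho(g)$ acts as $g$ outside $Y_M$. On each selected tile of size $m$ it acts as $g$ does on $\Omega_m$. Elsewhere it is the identity. This endomorphism lifts to an endomorphism of $\Gamma$ with finite image, namely
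\[
\Gamma\to\prod_{m\le M}\tAlt(n_m)\times\prod_{n_0\le m\le n}\tAlt(n_m)\to\widehat A\to\Gamma.
\]

Let $W$ consist of the points that lie in no selected tile, together with those within distance $C$ of the highest chart of their selected tile. Here $C$ depends only on the fixed $3$-cycles, and $W\cap Y_\infty$ does not depend on $M$. By \eqref{eq:volume} the second part of $W$ has uniformly small measure when $n_0$ is large. As $n\to\infty$, the first part of $W\cap Y_\infty$ decreases to a set of singular points, because the machine always halts. This set is null for every invariant measure. By compactness of the space of invariant measures, we can make $|W|$ as small as we wish.

Each of the fixed $3$-cycles has disjoint decompositions $t=t_0t_1$ and $\varrho(t)=t_0t_2$, where $t_1,t_2$ are $3$-cycles supported in $W\cap Y_M$, or are trivial. Since $\varrho(\hat t)^3=1$, the same decompositions hold for the lifts. Hence
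\[
\|(\pi(\hat t)-\pi(\varrho(\hat t)))P\|_2=\|(\pi(\hat t_1)-\pi(\hat t_2))P\|_2\le2\|P-P_{W,M}\|_2.
\]
By Lemma \ref{lem:P}, choosing $n_0$, then $n$, then $M$ makes this arbitrarily small. Since $P$ commutes with $\pi(\Gamma)$, convergence on generators implies convergence on all of $\Gamma$.

(2) Assume $P\ne1$, and let $\varphi$ be the normalization of the trace $\tau((1-P)\pi(\cdot))$. Let $g\notin N$. By Lemma \ref{lem:dynamics}(2) it moves a point of $Y_\infty$, so there is $V$ with $gV\cap V=\emptyset$. The amenable group $K=\Gamma_{V,M}$ commutes with $gKg^{-1}$. The mean ergodic theorem, applied to conjugation by $K$ in the $L^2$-space of $\varphi$, gives
\[
|\varphi(g)|^2\le\operatorname*{mean}_{h\in K}\ \varphi(h\cdot gh^{-1}g^{-1}).
\]
The trace $(h,h')\mapsto\varphi(h\cdot gh'g^{-1})$ on $K\times K$ is an integral of products $\varphi_1\otimes\varphi_2$ of characters. Since $P_{V,M}\le P$, almost every $\varphi_1$ is non-trivial. The mean of $|\varphi_1|^2$ is $d^{-2}$ if $\varphi_1$ has finite dimension $d$, and is zero otherwise. By the Cauchy--Schwarz inequality, $|\varphi(g)|^2\le1/d_{V,M}$. Let $M\to\infty$ and use \eqref{eq:quasirandom}.
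\end{proof}

\mypart{Part C: Stability}

\section{Hilbert--Schmidt and permutation stability}

We rely on two criteria for a finitely generated amenable group. It is Hilbert--Schmidt stable if and only if each of its traces is a pointwise limit of normalized traces of finite-dimensional unitary representations \cite[Theorem 4]{HS}. It is permutation stable if and only if each of its invariant random subgroups is a weak-$*$ limit of ones supported on subgroups of finite index \cite[Theorem 1.3]{BLT}.

Fix normal subgroups $K_i$ of finite index in $\Gamma$ that decrease to the trivial group.

\begin{proposition}\label{prop:stable}
The group $\Gamma$ is Hilbert--Schmidt stable and permutation stable.
\end{proposition}

\begin{proof}
Write a trace as $\tau\circ\pi$, and split it by the projection $P$ of Theorem \ref{thm:traces}. The part $\tau(P\pi(\cdot))$ is the limit of the functions $\tau(P\pi(\varrho_j(\cdot)))$, which factor through finite quotients. The other part $\psi$ is supported on $N$, so it is the limit of the functions $\psi\cdot1_{N_j}$. For large $i$, push $\psi|_{N_j}$ forward to $\Gamma/K_i$ and extend it by zero. These functions converge to $\psi\cdot1_{N_j}$. Thus every trace is a limit of traces of finite quotients. The latter are limits of normalized traces of representations. This proves Hilbert--Schmidt stability.

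Every invariant random subgroup is the law of the stabilizer $\Gamma_\xi$ in some measure-preserving action on a probability space $\Xi$ \cite{AGV}. Let $\pi$ be the natural representation in the von Neumann algebra of the orbit relation. The projection $P_{V,M}$ has trace $\int|\Gamma_{V,M}\xi|^{-1}d\xi$. So it exceeds the indicator of the fixed set of $\Gamma_{V,M}$ by a projection of trace at most $1/d_{V,M}$. Hence each $P_V$ is an indicator function, and $P$ is the indicator of an invariant set $\Xi_0$.

For each $g$, Theorem \ref{thm:traces}(1) says that the set of $\xi\in\Xi_0$ with $g\xi\ne\varrho_j(g)\xi$ has measure tending to zero. So on $\Xi_0$ the subgroups $\varrho_j^{-1}(\Gamma_\xi)$ converge to $\Gamma_\xi$ in probability. They have finite index, and their laws are invariant under conjugation. Off $\Xi_0$, Theorem \ref{thm:traces}(2) gives $\Gamma_\xi\le N$ almost surely. There we approximate $\Gamma_\xi$ by $(\Gamma_\xi\cap N_j)K_i$, letting first $i$ and then $j$ tend to infinity.
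\end{proof}

\section{The stability rate}\label{sec:rate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $f$ is non-decreasing. Let $\exp_4$ be the fourth iterate of $x\mapsto2^x$, and put
\[
b(n)=f\big(2^{4^{n+1}}\big)+2^{4^n},\qquad F(n)=\exp_4(b(n))+1.
\]
Construct $\Gamma$ from this function $F$, and fix any finite presentation of it. By Propositions \ref{prop:Gamma} and \ref{prop:stable}, only the lower bound remains. Throughout, $n$ is large.

For $j<F(n)$ let $T_j$ be the tile of the $\ty D$-chart reached from $(q_0,3^n)$ after $j$ steps. Its size $m_j$ is at most $3^n(\kappa/2)^j$, and it contains at least $\kappa^j$ copies of $T_0$.

\emph{A short word.} Let $U\subset X$ be the set of points at the vertex $(0,3^n,0)$ of a $\ty D_{q_0}$-chart. Let $t$ be the $3$-cycle that permutes three tracks over $U$. The set $U$ is recognized from the labels along one row. So it is an intersection of $O(3^n)$ translates of unions of atoms, by words of length $O(3^n)$. A $3$-cycle of tracks over an intersection of two sets is a commutator of $3$-cycles of tracks over those sets. Hence $t$ has length at most $2^{C3^n}$ in $H$, and also in its subgroup $A$ of finite index. The fourth power of any lift of $t$ to $\Gamma$ equals $\hat t$. So $\hat t$ is represented by a word $w$ with $|w|\le2^{4^n}/4$.

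\emph{Exact solutions are large.} Every copy of $T_0$ lies in a copy of $T=T_{F(n)-1}$. So $t$ lies in the group $\Alt(72|T|)\le A$ that acts simultaneously on all copies of $T$. Then $\hat t$ lies in an image of its double cover. Since $|T|\ge F(n)$, every representation of $\Gamma$ of dimension less than $F(n)$ kills $w$.

\emph{Approximate solutions are small.} Put $j=b(n)$ and $D=72|T_j|$. Embed $T_j$ in some $\Omega_m$. Restrict each generator of $\Gamma$ to a partial permutation of the $D$ points over $T_j$, and complete it to a permutation. Only $Cm_j$ points near the exit are affected. So a word of length $\ell$ acts as it does on $Y$, except at $C\ell m_j$ points. In particular, a relation of length $\ell$ moves at most $C\ell m_j$ points, while $w$ moves at least $\kappa^j-C|w|m_j\ge\kappa^j/2$ points.

Pass to the diagonal action on the $r$-th Cartesian power, where $r=\lceil2D/\kappa^j\rceil$. Now $w$ moves at least half of the points. A relation of length $\ell\le b(n)$ moves a proportion of at most
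\[
\frac{rC\ell m_j}{D}\le C\,b(n)\,3^n\,2^{-b(n)}<\frac1{2b(n)^2}.
\]
We have obtained a $1/b(n)$-almost solution, both in permutations and, through permutation matrices, in unitaries. By \eqref{eq:volume}, its dimension satisfies $\log\log\log D^r\le Cb(n)$. So $D^r<F(n)$.

An exact solution of this dimension sends $w$ to the identity. The almost solution sends $w$ to distance at least $1/2$ from the identity, in either metric. Since $|w|\le2^{4^n}/4$, the two cannot be $2^{-4^n}$-close on the generators. Hence both rates satisfy
\[
\Rate_\Gamma\big(2^{4^n}\big)\ge b(n)\ge f\big(2^{4^{n+1}}\big).
\]
The theorem follows by monotonicity.
\end{proof}

The almost solutions above pass all relations of length up to $b(n)$. So the lower bound also holds for Bradford's stability growth function \cite{Bra}, in which the set of tested relations may vary.

\begin{question}
Is there a finitely presented stable group whose rate is bounded by no computable function? Can the groups in Theorem \ref{thm:main} be chosen solvable?
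\end{question}

\end{document}
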